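# A Gaussian maximum principle for the rupture set of Δu = u⁻ᵖ + f

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Wang and Zhang on stationary solutions of $\Delta u=u^{-p}+f$: the sharp Minkowski estimate for sublevel sets, the sharp weak-type estimates for derivatives, and the $(n-2)$-rectifiability of $\{u=0\}$. A maximum principle for Gaussian densities replaces the Reifenberg theorems, the quantitative stratification and the inductive coverings of the original proof.

## 1. Introduction

Let $n\ge2$, $p>1$ and $\alpha=2/(p+1)$. As in [WZ], a *stationary solution* with datum $f\in L^2_{\rm loc}$ is a function $0\le u\in C^{0,\alpha}_{\rm loc}\cap H^1_{\rm loc}$ with $u^{-p}\in L^1_{\rm loc}$ such that $\Delta u=u^{-p}+f$ in distributions and
$$\int\Big[\Big(\frac{|\nabla u|^2}2-\frac{u^{1-p}}{p-1}\Big)\operatorname{div}Y-DY(\nabla u,\nabla u)-f\,Y\cdot\nabla u\Big]=0\tag{1.1}$$
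for all smooth compactly supported vector fields $Y$. We write $B_r(S)$ for the $r$-neighbourhood of $S$ and $|S|$ for its Lebesgue measure.

**Theorem 1.** *Let $\frac12+\frac1{2p}<\frac qn$, that is, $q>n/(2-\alpha)$. Let $u$ be a stationary solution in $B_4$ with $f\in L^q_{\rm loc}(B_4)$ and $\|u\|_{L^1(B_2)}+\|f\|_{L^q(B_2)}\le\Lambda$.*

1. *There are $\varepsilon,C>0$ such that*
$$|B_r(\{u<\varepsilon r^\alpha\}\cap B_1)|\le Cr^2\qquad(0<r<1).\tag{1.2}$$
*In particular, $\{u=0\}\cap B_1$ has Minkowski dimension at most $n-2$. If $q>2-\alpha$, and so whenever $q\ge2$, the constants depend only on $\Lambda,n,p,q$. Otherwise they depend also on $\|f\|_{L^2(B_2)}$.*
2. *If $j\ge1$ and $\|f\|_{W^{j-1,\infty}(B_2)}\le\Lambda'$, then*
$$\sup_{\lambda>0}\lambda^{2/(j-\alpha)}\,|\{x\in B_1:|D^ju(x)|>\lambda\}|\le C(\Lambda,\Lambda',j,n,p).$$
*Here $D^ju$ is the classical derivative on $\{u>0\}$, a set of full measure.*
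3. *The set $\{u=0\}$ is countably $(n-2)$-rectifiable. It is discrete if $n=2$.*

This is the main theorem of Wang and Zhang [WZ], with one correction. Their statement omits the dependence on $\|f\|_{L^2}$ when $q\le2-\alpha$. That case can occur only for $n=2$, $p>1+\sqrt2$, or for $n=3$, $p>3+2\sqrt3$. Their proof bounds $L^2$ norms of $f$ by $\|f\|_{L^q}$, so it gives the stated dependence only for $q\ge2$. In the appendix we show that some correction is necessary.

**Proposition 2.** *For each $q\in(1,2)$ and all sufficiently large $p$, estimate (1.2) does not hold with constants depending only on $\Lambda,n,p,q$.*

If $n\in\{2,3\}$, $n/2<q<2$ and $p$ is large, these parameters satisfy the hypothesis of [WZ]. Thus Theorem 1 covers the whole range proved in [WZ], and also $2-\alpha<q<2$. We do not determine the exact threshold in $q$ for each $p$. The appendix is not used in the proof of Theorem 1.

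### Previous work

Dávila, Wang and Wei [DWW] proved, for $f=0$, that $\{u=0\}$ has Hausdorff dimension at most $n-2$ and is discrete in the plane.

The only earlier proof of the sharp estimates and rectifiability that I know is that of [WZ]. It follows Naber and Valtorta [NV1] and already uses their simplified covering argument [NV2]. It requires quantitative stratification, cone splitting, an $L^2$ best approximation theorem and three nested covering lemmas. It also quotes two substantial results: the discrete Reifenberg theorem of [NV1] and the rectifiability criterion of Azzam and Tolsa [AT]. The extensions of the Reifenberg theorem in [Mi, ENV] also use multiscale constructions, and recent applications such as [HXZ, SS] follow the same scheme.

### What is new

We use none of these tools. The proof has three steps.

* The monotonicity formula bounds the volumes of simplices with vertices in a sublevel set (Section 4).
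* This bound makes the maximum of a weighted Gaussian density nonincreasing in the scale, which gives a packing estimate (Proposition 4).
* The same packing estimate, applied after a linear stretch, gives rectifiability (Proposition 5).

To my knowledge, the last two arguments and Proposition 2 are new. The proof of Theorem 1 uses only standard facts about the Laplacian, the weak $(1,1)$ maximal inequality, the $5r$-covering lemma and Lipschitz extension. In particular, we prove the a priori Hölder estimate.

Several ideas are borrowed.

* The monotonicity formula is of Pacard–Weiss type [Pa, We]; for this equation see [GW, DWW].
* The blow-up scheme for the Hölder estimate comes from [NTTV, DWW, WZ].
* The affine dependence of the homogeneity defect on its centre is exploited in [NV1].
* Simplex volumes measure flatness in [Lé, LW], and maximal Gaussian densities appear in [CM].
* The dichotomy between cone points and points with steep secants is classical [Ma, Chapters 15–16].

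## 2. Packing and rectifiability from a simplex inequality

Fix an integer $0\le k<n$. Put $G(z)=e^{-|z|^2/2}$ and
$$[y_0,\dots,y_{k+1}]=|(y_1-y_0)\wedge\dots\wedge(y_{k+1}-y_0)|.$$
A set $E\subset\mathbb R^n$ satisfies the *simplex inequality at scale $s$*, with defect $\delta(\cdot,s)\ge0$, if
$$[y_0,\dots,y_{k+1}]^2\le s^{2k+2}\sum_{i=0}^{k+1}\delta(y_i,s)\prod_{l\ne i}e^{3|y_l-x|/s}\tag{S}$$
for all $y_0,\dots,y_{k+1}\in E$ and all $x\in\mathbb R^n$.

**Lemma 3.** *Let a finite set $E$ satisfy (S) at scale $s$, and let $\nu\neq0$ be a finite positive measure on $E$. Let $x$ maximize $\int G((x-y)/s)\,d\nu(y)$. Choose $y$ at random, with law proportional to $G((x-y)/s)\,d\nu(y)$. Then*
$$\mathbb E\,\frac{|y-x|^2}{s^2}\le k+K\,\mathbb E\,\delta(y,s),\qquad K=K(n).$$

*Proof.* Put $Y=(y-x)/s$. Comparing the values at $x+s\xi$ and at $x$ gives
$$\mathbb E\,e^{\xi\cdot Y}\le e^{|\xi|^2/2}\qquad(\xi\in\mathbb R^n).$$
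Expanding at $\xi=0$ shows that $\mathbb EY=0$ and that the covariance of $Y$ has eigenvalues $\lambda_1,\dots,\lambda_n\in[0,1]$. Summing over $\xi\in\{\pm3\}^n$ gives $\mathbb E\,e^{3|Y|}\le C(n)$.

Let $Y_0,\dots,Y_{k+1}$ be independent copies of $Y$, written in an orthonormal eigenbasis of the covariance. Each coordinate of $(Y_1-Y_0)\wedge\dots\wedge(Y_{k+1}-Y_0)$ is a determinant with rows $(1,Y_i^{a_1},\dots,Y_i^{a_{k+1}})$. The variables $1,Y^1,\dots,Y^n$ are orthogonal, so this determinant has mean square $(k+2)!\,\lambda_{a_1}\cdots\lambda_{a_{k+1}}$. Hence
$$\mathbb E\,[Y_0,\dots,Y_{k+1}]^2=(k+2)!\,\sigma_{k+1}(\lambda),$$
where $\sigma_{k+1}$ is the elementary symmetric polynomial. Taking expectations in (S) and using independence gives $\sigma_{k+1}(\lambda)\le K\,\mathbb E\,\delta(y,s)$.

Finally, $\sum_a\lambda_a\le k+\sigma_{k+1}(\lambda)$ on $[0,1]^n$. Indeed, both sides are affine in each variable, and at a vertex with $j$ ones the inequality reads $j\le k+\binom j{k+1}$. ∎

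**Proposition 4 (packing).** *For each $A\ge0$ there are $N,C\ge1$, depending only on $n$ and $A$, with the following property. Let $y_1,\dots,y_J\in\overline B_R(x_0)$ and $0<r_1\le\dots\le r_J\le R$. Suppose that:*

* *$|y_i-y_j|\ge Nr_j$ for $i<j$;*
* *$\{y_i:r_i\le s\}$ satisfies (S) at each scale $s\le R$;*
* *$\delta(y_i,\cdot)$ is continuous on $[r_i,R]$, and $\int_{r_i}^R\delta(y_i,s)\frac{ds}s\le A$.*

*Then $\sum_i r_i^k\le CR^k$.*

*Proof.* Define the weights
$$w(y_i,s)=\exp\Big(-K\int_{r_i}^s\delta(y_i,t)\frac{dt}t\Big)\in[e^{-KA},1].$$
For a positive measure $\nu$ on $\{y_1,\dots,y_j\}$ and $s\in[r_j,R]$, put
$$F_\nu(x,s)=s^{-k}\int G\Big(\frac{x-y}s\Big)w(y,s)\,d\nu(y).$$

*Step 1: $M(s)=\max_xF_\nu(x,s)$ is nonincreasing.* Assume $\nu\ne0$. At a maximum point $x$, Lemma 3 applied to $w(\cdot,s)\nu$ gives
$$s\,\partial_s\log F_\nu(x,s)=-k+\mathbb E\frac{|y-x|^2}{s^2}-K\,\mathbb E\,\delta(y,s)\le0.$$
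The function $M$ is Lipschitz, because $\partial_sF_\nu$ is bounded. Wherever $M'(s)$ exists, it equals $\partial_sF_\nu(x,s)$ at a maximum point $x$. So $M'\le0$ almost everywhere.

*Step 2: adding one point at a time.* Starting from $\nu_0=0$, we construct positive measures $\nu_j$ on $\{y_1,\dots,y_j\}$ with
$$F_{\nu_j}\le1\ \text{ on }\mathbb R^n\times[r_j,R],\qquad \nu_j(\mathbb R^n)\ge\tfrac12\sum_{i\le j}r_i^k.$$
Given $\nu=\nu_{j-1}$, translate and rescale so that $y_j=0$ and $r_j=1$. Write $F=F_\nu(\cdot,1)\le1$ and $g(y)=e^{-|y|^2/8}$.

Since $F\le1$, every unit ball has $\nu$-measure at most $e^{KA+1/2}$. Since $\nu$ is carried by $\{|y|\ge N\}$, we get $\int g\,d\nu\le\frac14$ for large $N=N(n,A)$. Let $\nu_j$ be $(1-g)\nu$ plus an atom of mass $\frac34$ at $0$. The total mass increases by at least $\frac12$.

One of $|x|$ and $|x-y|$ is at least $|y|/2$, so
$$G(x)G(x-y)\le g(y)\big(G(x)+G(x-y)\big).$$
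Integrating against $w\nu$ gives $GF\le\frac14G+G*(gw\nu)$. Therefore
$$F_{\nu_j}(\cdot,1)=F-G*(gw\nu)+\tfrac34G\le F-GF+G=1-(1-F)(1-G)\le1.$$
Step 1 extends this bound to all larger scales, which completes the construction.

Finally, $1\ge F_{\nu_J}(x_0,R)\ge e^{-KA-1/2}R^{-k}\nu_J(\mathbb R^n)$. ∎

**Proposition 5 (rectifiability).** *Let a bounded set $Z$ satisfy (S) at all scales $s\in(0,s_0]$. Suppose that for each $y\in Z$ the function $\delta(y,\cdot)$ is continuous and $\int_0^{s_0}\delta(y,s)\frac{ds}s<\infty$. Then $Z$ is countably $k$-rectifiable (countable, if $k=0$).*

*Proof.* In this proof $C$ depends only on $n$. We will choose $t=t(n)\ge5$ large, and then $0<\eta\le t^{-2k-2}$ small. The set $Z$ is a countable union of sets
$$E=\Big\{y\in Z:\int_0^{2\rho}\delta(y,s)\frac{ds}s\le\eta\Big\},\qquad 2\rho\le s_0.$$
Fix one of them and let $\mu(S)=\mathcal H^k(S\cap E)$. We use $\mu$ only as an outer measure. A $k$-plane means a linear subspace, and $\pi_L$ denotes the orthogonal projection onto $L$.

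*Step 1: upper regularity.* Let $\tau\le r\le\rho$. By Proposition 4 with $A=1$, an $N\tau$-separated subset of $E\cap\overline B_r(x)$ has at most $C(r/\tau)^k$ points. Letting $\tau\to0$ gives
$$\mu(\overline B_r(x))\le Cr^k\qquad(x\in\mathbb R^n,\ r\le\rho).\tag{2.1}$$
Thus $\mu$ is finite. This settles $k=0$, so let $k\ge1$.

*Step 2: flatness.* We claim that for $y\in E$ and $r\le\rho$ there is a $k$-plane $L(y,r)$ such that $E\cap\overline B_r(y)$ lies within $r/t$ of $y+L(y,r)$.

Let $S$ be the closure of $E\cap\overline B_r(y)$. Integrate (S), with $x=y$, against $ds/s$ over $[r,2r]$. For small $\eta$ we obtain
$$[y_0,\dots,y_{k+1}]\le C\sqrt\eta\,r^{k+1}\le(r/t)^{k+1}\qquad(y_i\in S).$$
Take $y_0=y$. Successively choose $y_i\in S$ at the greatest distance $d_i$ from the affine span of $y_0,\dots,y_{i-1}$. The $d_i$ are nonincreasing and their product is $[y_0,\dots,y_{k+1}]$. So $d_{k+1}\le r/t$, which proves the claim.

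*Step 3: cone points.* Call $y\in E$ a *cone point* if, for some $k$-plane $L$,
$$|\pi_{L^\perp}(z-y)|\le|\pi_L(z-y)|\quad\text{for all }z\in E\text{ near }y.$$
Then $|\pi_{L'}(z-y)|\ge|z-y|/2$ for these $z$ and some $L'$ in a fixed countable dense set of planes. So the cone points form a countable union of sets on each of which a projection to a $k$-plane has a Lipschitz inverse. They therefore form a countably $k$-rectifiable set.

Let $X$ be the set of the remaining points of $E$. We show that
$$\mu(X\cap\overline B_R(x))\le\frac Ct R^k\qquad(x\in X,\ R\le\rho).\tag{2.2}$$
This suffices. Applying (2.2) to coverings that almost realize $\mathcal H^k(X)$ gives $\mu(X)\le(C/t)\mu(X)$, so $\mu(X)=0$ when $t$ is large.

*Step 4: proof of (2.2).* Let $L=L(x,R)$ and $P=\pi_L+t\,\pi_{L^\perp}$. Then
$$P(E\cap\overline B_R(x))\subset\overline B_{2R}(Px).$$
Since $|v|\le|Pv|\le t|v|$, the set $P(E)$ satisfies (S) with defect $t^{2k+2}\delta$. By the choice of $\eta$, Proposition 4 applies to it with $A=1$. In particular, its constants do not depend on $t$.

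Let $y\in X\cap\overline B_R(x)$. Since $y$ is not a cone point, there are $z\in E$ and a unit vector $e\in L^\perp$ with
$$0<r:=|z-y|\le R,\qquad e\cdot(z-y)\ge r/\sqrt2.$$
Write $r(y)=r$ and $L'=L(y,r)$. By Step 2,
$$e\cdot\pi_{L'}(z-y)\ge r/\sqrt2-r/t\ge r/2,$$
so $|\pi_{L'}e|\ge\frac12$.

Consider the ellipsoid $Q_y=\{y+v:|Pv|\le r\}$. Its points satisfy $|v|\le r$ and $|e\cdot v|\le r/t$. Hence $E\cap Q_y$ lies within $r/t$ of
$$y+\{v\in L':|v|\le r,\ |e\cdot v|\le2r/t\}.$$
This is a slab of width at most $8r/t$ in a $k$-disc of radius $r$. So $E\cap Q_y$ is covered by $Ct^{k-1}$ balls of radius $r/t$, and (2.1) gives
$$\mu(Q_y)\le C\,r(y)^k/t.$$

By the $5r$-covering lemma, there are countably many points $y_i$ such that the $Q_{y_i}$ cover $X\cap\overline B_R(x)$ and the balls $\overline B_{r(y_i)/5}(Py_i)$ are disjoint. Apply Proposition 4 to finite subfamilies of the points $Py_i$, with radii $r(y_i)/(5N)$. It gives $\sum_i r(y_i)^k\le CR^k$, and (2.2) follows. ∎

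## 3. Estimates for the equation

In this section $q>2-\alpha$. Put
$$\gamma=2-\alpha-\frac nq>0,\qquad m=n-2+2\alpha,\qquad q'=\frac q{q-1}.$$
We write $[u]_{\alpha;B}$ for the Hölder seminorm on $B$.

A *$\lambda$-solution*, for $\lambda>0$, is defined like a stationary solution, with $\lambda u^{-p}$ and $\lambda u^{1-p}$ in place of $u^{-p}$ and $u^{1-p}$. If $u$ is a $\lambda$-solution, then $u(y+r\,\cdot)/a$ is a $\tilde\lambda$-solution with datum $\tilde f$. On corresponding domains,
$$\tilde\lambda=(r^\alpha/a)^{p+1}\lambda,\qquad\|\tilde f\|_{L^q}=r^\gamma(r^\alpha/a)\|f\|_{L^q}.\tag{3.1}$$

**Lemma 6.** *Let $u$ be a $\lambda$-solution in $B_2$ with $[u]_{\alpha;B_2}+\|f\|_{L^q(B_2)}\le L$. Then, with $C=C(L,n,p,q)$,*
$$\int_{B_1}\lambda u^{-p}\le C,\qquad\int_{B_1}\lambda u^{1-p}\le C\lambda^{1/p},\qquad\|\nabla u\|_{L^2(B_1)}+\|\nabla u\|_{L^{q'}(B_1)}\le C.$$

*Proof.* For a cutoff $\zeta$ equal to $1$ on $B_{7/4}$,
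$$\int\lambda u^{-p}\zeta=\int(u-u(0))\Delta\zeta-\int f\zeta\le C.$$
This gives the first bound, and Hölder's inequality gives the second.

Let $v$ be a mollification of $u$ at a small scale. Let $\mathcal M$ be the maximal function of $|\Delta v|\mathbf 1_{B_{3/2}}$, which is bounded in weak $L^1$ by the estimate above. For $x\in B_1$ and $\rho\le\frac12$, Green's representation gives
$$|\nabla v(x)|\le\frac C\rho\operatorname*{osc}_{B_\rho(x)}v+C\int_{B_\rho(x)}\frac{|\Delta v(z)|}{|z-x|^{n-1}}\,dz\le C\big(\rho^{\alpha-1}+\rho\mathcal M(x)\big).$$
Following Hedberg [He], take $\rho=\frac12(1+\mathcal M(x))^{-1/(2-\alpha)}$. Then $|\nabla v|\le C(1+\mathcal M)^{(1-\alpha)/(2-\alpha)}$. So $\nabla v$, and hence $\nabla u$, is bounded in $L^t(B_1)$ for each $1<t<\frac{2-\alpha}{1-\alpha}$. This range contains $2$ and $q'$. ∎

For a centre $y$, define
$$h_y(z)=(z-y)\cdot\nabla u(z)-\alpha u(z),\qquad e=\frac{|\nabla u|^2}2-\frac{\lambda u^{1-p}}{p-1},$$
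$$H(r)=r^{-m-1}\int_{\partial B_r(y)}u^2,\qquad W(r)=r^{-m}\int_{B_r(y)}e-\frac\alpha2H(r).$$

**Lemma 7 (monotonicity).** *For a $\lambda$-solution, $H$ and $W$ are locally absolutely continuous, and for almost every $r$,*
$$rW'=r^{-m-1}\int_{\partial B_r(y)}h_y^2-r^{-m}\int_{B_r(y)}fh_y,\tag{3.2}$$
$$rH'=4W+2r^{-m}\int_{B_r(y)}\Big(\frac{p+1}{p-1}\lambda u^{1-p}+fu\Big).\tag{3.3}$$

*Proof.* Take $y=0$ and write $h=h_0$. Polar coordinates give the absolute continuity and
$$rH'=2r^{-m-1}\int_{\partial B_r}uh.$$
The equation may be tested with $u\zeta$ for $\zeta\in C_c^\infty$, because mollifications of $u\zeta$ converge both uniformly and in $H^1$. Add $\alpha$ times the resulting identity to (1.1) with $Y=\zeta z$. Since $\alpha(p-1)=2(1-\alpha)$, we get
$$\int(me-fh)\zeta+(ez-h\nabla u)\cdot\nabla\zeta=0.$$
Let $\zeta$ tend radially to $\mathbf 1_{B_r}$. For almost every $r$,
$$\int_{B_r}(me-fh)=\int_{\partial B_r}\Big(re-\frac{h(h+\alpha u)}r\Big).$$
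With the formula for $H'$, this is (3.2). The test with $u\zeta$ alone gives
$$\int_{\partial B_r}u\,\partial_ru=\int_{B_r}(|\nabla u|^2+\lambda u^{1-p}+fu),$$
which yields (3.3). ∎

**Lemma 8 (Hölder estimate).** *Under the hypotheses of Theorem 1, with $q>2-\alpha$, we have $[u]_{\alpha;B_{3/2}}\le C(\Lambda,n,p,q)$.*

*Proof.* Since $q>n/2$, the Newtonian potential of $f\mathbf 1_{B_2}$ is bounded. Since $\Delta u\ge f$, the mean value inequality then gives $u\le C$ on $B_{7/4}$. Put $d(x,y)=\frac74-\max(|x|,|y|)$. It suffices to bound the finite quantity
$$Q(u)=\sup_{x\ne y\in B_{7/4}}d(x,y)^\alpha\frac{|u(x)-u(y)|}{|x-y|^\alpha}.$$

Suppose $Q(u_i)\to\infty$. Choose $x_i,y_i$ attaining at least half the supremum, and set
$$r_i=|x_i-y_i|,\qquad d_i=d(x_i,y_i),\qquad a_i=|u_i(x_i)-u_i(y_i)|.$$
Then $r_i/d_i\to0$ and $r_i^\alpha/a_i\to0$. The functions $w_i=u_i(x_i+r_i\,\cdot)/a_i$ have seminorm at most $4$ on $B_{d_i/(2r_i)}$ and oscillation at least $1$ on $\overline B_1$. By (3.1), they are $\lambda_i$-solutions with $\lambda_i\to0$ and data tending to $0$ in $L^q$.

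Pass to a subsequence. If $w_i(0)\to\infty$, then $w_i-w_i(0)$ converges to a nonconstant entire harmonic function of sublinear growth, which is impossible. So $w_i\to w$ locally uniformly. The limit is nonnegative, nonconstant and harmonic in $\{w>0\}$, and $[w]_{\alpha;\mathbb R^n}\le4$.

Let $w(y)=0$. Write $h_i$ and $H_i$ for the quantities of $w_i$ centred at $y$. By Lemma 6, rescaled to any fixed ball, the terms of (3.2) and (3.3) that explicitly contain $f$ or $\lambda$ tend to $0$. Thus, as distributions on $(0,\infty)$,
$$(r\partial_r)^2H_i=4r^{-m-1}\int_{\partial B_r(y)}h_i^2+o(1).$$
So $H=\lim H_i$ is a convex function of $\log r\in\mathbb R$. It is bounded, because $w(z)\le4|z-y|^\alpha$, and hence it is constant. The same identity now gives $h_i\to0$ in $L^2_{\rm loc}(\mathbb R^n\setminus\{y\})$. Hence $w$ is $\alpha$-homogeneous about each of its zeros.

The zero set therefore contains the line through any two of its points. So it is empty or a proper affine subspace. If it is empty or has codimension at least $2$, it is removable, and $w$ is an entire harmonic function. If it is a hyperplane, odd reflection from one side gives a nonconstant entire harmonic function. Both cases contradict sublinear growth. ∎

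## 4. Proof of Theorem 1

We first work in a normalized setting. Let $q>\max\{n/(2-\alpha),\,2-\alpha\}$, and let $u$ be a stationary solution with
$$[u]_{\alpha;B_8}+\|f\|_{L^q(B_8)}\le L.\tag{4.1}$$
Constants depend only on $L,n,p,q$. We take $k=n-2$ and write $\nabla_Vu=\pi_V\nabla u$.

**Lemma 9.** *There is $\varepsilon\in(0,1)$ such that, for $0<s\le1$, every point $y$ of*
$$E_s=\{y\in B_1:u(y)\le\varepsilon s^\alpha\}$$
*satisfies $\int_{B_s(y)}|\nabla_Vu|^2\ge\varepsilon s^m$ for every $(n-1)$-plane $V$.*

*Proof.* Suppose not. After rescaling and rotating, we obtain solutions $u_i$ as in Lemma 6, with $\lambda=1$, such that $u_i(0)\to0$ and $\nabla_Vu_i\to0$ in $L^2(B_1)$, where $V=\{z_n=0\}$. A subsequence converges uniformly on $B_1$ to a function $v$ of $z_n$ alone, with $0\le v\le L|z_n|^\alpha$. Lemma 6 and Fatou's lemma give $\int_{B_1}v^{-p}<\infty$. This is impossible, since $\alpha p>1$. ∎

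**Lemma 10.** *For a suitable constant $C_1$, put*
$$\delta(y,s)=C_1s^{-m-2}\int_{B_2}h_y(z)^2e^{-|z-y|/s}\,dz.$$
*Then $E_s$ satisfies (S) at scale $s$ for every $s\in(0,1]$. Moreover, there is a constant $A$ such that*
$$\int_r^1\delta(y,s)\frac{ds}s\le A\qquad(0<r\le1,\ y\in E_r).$$

*Proof.* *The simplex inequality.* We may assume that $y_0,\dots,y_{k+1}\in E_s$ are affinely independent. Let $V$ be the $(k+1)$-plane parallel to their affine span. Given $x$, put $R_i=\max_{l\ne i}|y_l-x|/s$.

The $i$-th barycentric coordinate of the simplex has gradient of length $1/\ell_i$, where $\ell_i$ is the height from $y_i$. The edges of the opposite face have length at most $2sR_i$, so $[y_0,\dots,y_{k+1}]\le(2sR_i)^k\ell_i$. For fixed $z$, the function $y\mapsto h_y(z)$ is affine, with gradient $-\nabla u(z)$. Writing it in barycentric coordinates gives
$$[y_0,\dots,y_{k+1}]\,|\nabla_Vu(z)|\le\sum_i(2sR_i)^k|h_{y_i}(z)|.$$

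Let $y_j$ be a vertex farthest from $x$. For $z\in B_s(y_j)\subset B_2$ and every $i$, we have $|z-y_i|\le s(1+2R_i)$. Square the last display, integrate over $B_s(y_j)$, and use Lemma 9:
$$\varepsilon s^m[y_0,\dots,y_{k+1}]^2\le n\sum_i(2sR_i)^{2k}e^{1+2R_i}\int_{B_2}h_{y_i}^2e^{-|z-y_i|/s}\,dz.$$
Since $R_i^{2k}e^{2R_i}\le Ce^{3R_i}\le C\prod_{l\ne i}e^{3|y_l-x|/s}$, this gives (S).

*The integral bound.* Let $y\in E_r$ and $r\le\rho\le3$. Then $u\le C\rho^\alpha$ on $B_{2\rho}(y)$. Lemma 6 and (3.1), with $a=\rho^\alpha$, give
$$|W(\rho)|+\rho^{-m-2}\int_{B_\rho(y)}h_y^2\le C,\qquad\rho^{-m}\int_{B_\rho(y)}|fh_y|\le C\rho^\gamma.$$
Integrating (3.2) against $d\rho/\rho$ over $[r,3]$ therefore yields
$$\int_{B_3(y)}\frac{h_y(z)^2}{\max(r,|z-y|)^{m+2}}\,dz\le C.\tag{4.2}$$
Now use Fubini's theorem, the inclusion $B_2\subset B_3(y)$, and
$$\int_r^1s^{-m-2}e^{-a/s}\frac{ds}s\le C\max(r,a)^{-m-2}\qquad(a\ge0).\qquad∎$$

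The sets $E_s$ increase with $s$. So Lemma 10 and Proposition 4, with all radii equal to $r$, show that an $Nr$-separated subset of $E_r$ has at most $Cr^{2-n}$ points. Taking a maximal such subset gives
$$|B_r(E_r)|\le Cr^2\qquad(0<r\le1).\tag{4.3}$$
The set $Z=\{u=0\}\cap B_1$ lies in every $E_r$. By Lemma 10 and Proposition 5, it is countably $(n-2)$-rectifiable. If $n=2$, the bound on separated subsets shows that $Z$ is finite.

We now return to the hypotheses of Theorem 1.

**Part 1.** If $q\le2-\alpha$, replace $q$ by $2$. This introduces the stated dependence on $\|f\|_{L^2(B_2)}$. Cover $B_1$ by $C(n)$ balls $B_{1/16}(x_0)$ with $x_0\in B_1$. By Lemma 8, each function $16^\alpha u(x_0+\cdot/16)$ satisfies (4.1). So (4.3) gives (1.2) for $r\le1/16$. For larger $r$ the estimate is trivial.

**Part 2.** Since $f$ is bounded on $B_2$, Lemma 8 and Part 1 apply with $q=n$. Let $x\in B_1$ and $0<r<1$, and suppose that $a:=r^{-\alpha}u(x)\ge\varepsilon$. By Lemma 8, on a ball of fixed small radius about $0$, the function $v=r^{-\alpha}u(x+r\,\cdot)-a$ satisfies
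$$|v|\le\varepsilon/2,\qquad\Delta v=(a+v)^{-p}+r^{2-\alpha}f(x+r\,\cdot).$$
Each derivative of $t\mapsto(a+t)^{-p}$ is bounded on $|t|\le\varepsilon/2$, uniformly in $a\ge\varepsilon$. So for $0\le l\le j-1$, a $W^{l,\infty}$ bound on $v$ gives one on $\Delta v$, and hence a $C^{l+1}$ bound on $v$ in a smaller ball. By induction, $|D^ju(x)|\le C_2r^{\alpha-j}$. Consequently,
$$|\{|D^ju|>C_2r^{\alpha-j}\}\cap B_1|\le|\{u<\varepsilon r^\alpha\}\cap B_1|\le Cr^2.$$
This is the claim for levels $\lambda>C_2$. For $\lambda\le C_2$ it is trivial.

**Part 3.** Replace $q$ by $\max(q,2)$. Near each point of $B_4$, a rescaling of $u$ satisfies (4.1) for some $L$. So $\{u=0\}$ is locally countably $(n-2)$-rectifiable, and locally finite if $n=2$. ∎

**Remark (lower strata).** For $0\le k\le n-2$, let $S^k$ be the set of zeros $y$ at which no subsequential limit of $s^{-\alpha}u(y+s\,\cdot)$, as $s\to0$, is invariant along a $(k+1)$-plane. These limits are homogeneous by (4.2), so $S^k$ is the $k$-th stratum of [WZ]. By Arzelà–Ascoli, for each $y\in S^k$ there is an integer $i$ such that $\int_{B_s(y)}|\nabla_Vu|^2\ge s^m/i$ for all $s\le1/i$ and all $(k+1)$-planes $V$. For fixed $i$, this bound can replace Lemma 9 in the proof of Lemma 10. Proposition 5 then shows that $S^k$ is countably $k$-rectifiable, as also proved in [WZ].

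## Appendix. Proof of Proposition 2

The notation here is independent of Sections 2–4. It suffices to construct planar stationary solutions with a common bound $\Lambda$ and arbitrarily many zeros in $B_{1/2}$. They violate any uniform estimate (1.2) as $r\to0$. Adding dummy variables gives examples in higher dimensions.

Let $\sigma=2-2/q\in(0,1)$ and $c(x)=\alpha^{-\alpha}|x|^\alpha$ on $\mathbb R^2=\mathbb C$. The function $c$ is a stationary solution with $f=0$. Indeed, it solves the equation away from $0$. The boundary terms on $\partial B_\rho$ are $O(\rho^\alpha)$ in the weak equation and, by symmetry, $O(\rho^{2\alpha})$ in (1.1).

**Lemma 11.** *There is an integer $N\ge2$ such that, for all small $\alpha$ (depending on $\sigma$), there is a continuous function $U$ on $\mathbb C$ with the following properties.*

* *Away from the $N$-th roots of unity, $U$ is smooth and positive, and $\Delta U=U^{-p}$.*
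* *$U/c\to1$ at infinity.*
* *Near each root $z$, we have $|\nabla^l(U(x)-c(x-z))|=O(|x-z|^{\alpha+\sigma-l})$ for $l=0,1$.*

*Proof of Proposition 2.* Call $u$ *admissible* if it is smooth and positive outside a finite nonempty subset of $B_{1/2}$, and equals $c(\cdot-z)$ near each point $z$ of that subset. Such a function is a stationary solution, with smooth datum $f=\Delta u-u^{-p}$.

Near one zero of an admissible function, translated to $0$, replace $c$ by $c+\chi(U_\rho-c)$. Here $U_\rho=\rho^\alpha U(\cdot/\rho)$, and $0\le\chi\le1$ is a fixed cutoff of small support, equal to $1$ near $0$. As $\rho\to0$, we have $U_\rho\to c$ locally uniformly, and smoothly away from $0$ by interior estimates. So the changes of $u$ in $L^1$ and of $f$ in $L^q$ tend to $0$.

Fix a small $\rho$. At each of the $N$ new zeros $z$, interpolate to $c(\cdot-z)$ with a cutoff on $\{\tau<|x-z|<2\tau\}$. By Lemma 11, the datum on this annulus is $O(\tau^{\alpha+\sigma-2})$. Its $L^q$ norm is $O(\tau^\alpha)$, which tends to $0$ with $\tau$.

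The result is admissible and has $N-1$ more zeros, while $\|u\|_{L^1(B_2)}+\|f\|_{L^q(B_2)}$ has changed arbitrarily little. Start with $c$ and iterate with summable errors. ∎

*Proof of Lemma 11.* Work on the cylinder $\mathcal C=\{\zeta=t+i\theta:\theta\bmod2\pi/N\}$, where $|\zeta|$ denotes the distance to $0$. Write $\bar g(t)$ for the mean of $g$ in $\theta$, and $\tilde g=g-\bar g$. We take $N$ large and then $\alpha$ small. Constants $C_0$ are absolute, and constants $C$ may depend on $N$ and $\sigma$.

With $U(e^\zeta)=\alpha^{-\alpha}e^{\alpha\varphi(\zeta)}$, the equation becomes
$$\Delta\varphi=\mathcal N(\varphi):=\alpha\big(e^{2t-2\varphi}-|\nabla\varphi|^2\big).$$
We perturb $\varphi_0=\log(|e^{N\zeta}-1|/N)$. The function $\varphi_0/2\pi$ is a fundamental solution of $\Delta$ on $\mathcal C$, and
$$|\nabla\varphi_0|=e^{Nt-\varphi_0},\qquad\bar\varphi_0=Nt_+-\log N,\qquad|\nabla\tilde\varphi_0|=\frac N{|e^{N(|t|+i\theta)}-1|}\quad(t\neq0).$$

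Put $\omega=e^{-|t|}\max(1,|\zeta|^{\sigma-1})$. Give $C(\mathcal C)\cap C^1(\mathcal C\setminus\{0\})$ its usual Fréchet topology. Let $\mathcal K$ be the closed convex set of functions $\eta$ in this space such that:

* $\eta(0)=0$, and $|\nabla\eta|\le\omega$ for $t\le1$;
* $\bar\eta$ is affine and $|\nabla\tilde\eta|\le\omega$ for $t\ge1$.

Given $\eta\in\mathcal K$, set $\varphi=\varphi_0+\eta+M(t)$. Here $M\in C^1$ vanishes for $t\le1$ and solves the ODE $M''=\overline{\mathcal N(\varphi)}$ for $t>1$.

*The ODE.* For $t\ge1$ we have $|\nabla\tilde\varphi|\le2e^{-t}$ and $|\tilde\varphi|\le4\pi e^{-t}/N$. In terms of $a=\bar\varphi'$ and $b=\alpha e^{2t-2\bar\varphi}>0$, the ODE reads
$$a'=\kappa_1b-\alpha(a^2+\kappa_2),\qquad b'=2(1-a)b.$$
Here $\kappa_1=\overline{e^{-2\tilde\varphi}}\in[1,1+e^{-t}]$, the lower bound being Jensen's inequality, and $\kappa_2=\overline{|\nabla\tilde\varphi|^2}\le4e^{-2t}$. Initially $|a(1)-N|\le1$ and $b(1)\le C\alpha\le1$. The following three bounds persist.

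* $a>e^{-t}$. At a first contact we would have $a'\ge-5\alpha e^{-2t}>-e^{-t}$.
* $b+3(1-a)_+\le4$. Where this quantity exceeds $4$, we have $b>1$. Its derivative is then $b'\le0$ almost everywhere on $\{a\ge1\}$, and at most $-b+6\alpha<0$ on $\{a<1\}$.
* $a+b\le N+2$. Where this fails, $a\ge2$, so $(a+b)'\le(\kappa_1-2)b\le0$.

So the solution is global. The function
$$\mathcal E=(a-1)^2+b-\alpha-\alpha\log(b/\alpha)\ge0$$
satisfies $\mathcal E'=-2\alpha(a-1)^2(a+1)+O(e^{-t})$. Hence $a-1\in L^2(1,\infty)$. Since $a'$ is bounded, $a\to1$, and so $b'\to0$. Integrating the equation for $a'$ over $[t,t+1]$ then gives $b\to\alpha$. Thus
$$\varphi-t\to0\quad\text{as }t\to+\infty.\tag{A.1}$$

*The fixed point.* Let $g=\mathcal N(\varphi)-M''$. For $t>1$, this is the mean-free part of
$$be^{-2\tilde\varphi}-2\alpha a\,\partial_t\tilde\varphi-\alpha|\nabla\tilde\varphi|^2,$$
so $|g|\le C_0(N^{-1}+\alpha N)e^{-t}\le e^{-t}$. For $t\le1$, we have $|\eta|\le C\min(1,|\zeta|^\sigma)$ and
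$$g=\alpha\big(e^{-2\varphi_0}(e^{2t-2\eta}-e^{2Nt})-2\nabla\varphi_0\cdot\nabla\eta-|\nabla\eta|^2\big),$$
so $|g|\le C\alpha e^{2t}\max(1,|\zeta|^{\sigma-2})$.

Define $T\eta=\frac1{2\pi}\big(\varphi_0*g-(\varphi_0*g)(0)\big)$. Then $\Delta T\eta=g$ and
$$2\pi\nabla T\eta=\nabla\tilde\varphi_0*g+N\Big(\int_{\{t'<t\}}g\Big)e_t.$$
The last term is independent of $\theta$, is constant for $t\ge1$, and has size at most $C\alpha\min(1,e^{2t})$.

The first term has mean zero in $\theta$. To bound it, split $g$ at $t'=1$.

* The part with $t'\le1$ contributes at most $C\alpha\omega$. This follows from $|\nabla\tilde\varphi_0|\le Ce^{-N|t|}\max(1,|\zeta|^{-1})$ and the planar identity $|\zeta|^{-1}*|\zeta|^{\sigma-2}=C|\zeta|^{\sigma-1}$.
* The part with $t'>1$ contributes at most $e^{-|t|}\int_{\mathcal C}|\nabla\tilde\varphi_0|e^{|t'|}\le C_0\omega/N$.

So $T\mathcal K\subset\mathcal K$ for large $N$ and small $\alpha$.

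The map $T$ is continuous, by continuous dependence for the ODE and dominated convergence. Its image is relatively compact, by interior $C^{1,1/2}$ estimates away from $0$ and the bound $|T\eta|\le C|\zeta|^\sigma$ near $0$. The Schauder–Tychonoff theorem gives a fixed point. For it, $\Delta\varphi=\mathcal N(\varphi)$ on $\mathcal C\setminus\{0\}$, and $\varphi$ is smooth there.

As $t\to-\infty$, $\varphi$ stays bounded. So $U$ lies between positive constants near $x=0$, and the singularity there is removable. By (A.1), $U/c\to1$ at infinity. Near $\zeta=0$, the difference $\varphi-\log|e^\zeta-1|$ is $O(|\zeta|^\sigma)$, with gradient $O(|\zeta|^{\sigma-1})$. This gives the stated behaviour at $x=1$, and by symmetry at the other roots. ∎
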